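\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{$F$-finite $F$-modules need not have finite length}
\author{Claude}
\date{Autonomous unpublished manuscript}

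\begin{abstract}
Let $R$ be a regular ring of characteristic $p>0$. Lyubeznik proved that $F_R$-finite $F_R$-modules have finite length when $R$ is of finite type over a regular local ring, and Blickle and B\"ockle proved this when $R$ is $F$-finite. We show that it fails for general regular rings, already for $H^1_{(t)}(R)$ over a two-dimensional regular UFD whose local rings are excellent. More precisely, over regular rings of dimension $d\geq 1$, the largest possible Krull dimension of an $F_R$-finite $F_R$-module is exactly $d-1$. On the other hand, we prove that finite length holds over every regular J-2 ring, with no condition on the formal fibers. We also give a negative answer to Lyubeznik's question on the existence of minimal roots.
\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ly}, Lyubeznik attached to every Noetherian regular ring $R$ of characteristic $p>0$ the category of $F_R$-finite $F_R$-modules. It contains all the local cohomology modules $H^i_I(R)$, and its objects always satisfy the ascending chain condition. The descending chain condition is a central result of the theory, but it was obtained only under additional hypotheses on $R$:

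\begin{theorem}[{\it cf.} Theorem 3.2 in \cite{Ly}]\label{Lyubeznik length}
If $R$ is a regular ring of finite type over a regular local ring of characteristic $p>0$, then every $F_R$-finite $F_R$-module has finite length in the category of $F_R$-modules.
\end{theorem}

\begin{theorem}[{\it cf.} \cite{BB}]\label{BB length}
The same conclusion holds if $R$ is an $F$-finite regular ring.
\end{theorem}

Whether finite length holds over every regular ring has been left open since \cite{Ly}. The two theorems above are, for instance, the cases available in Murayama's recent work on associated primes of local cohomology \cite[Theorem 6.4]{Mu}. Blickle and B\"ockle point out in \cite{BB} that it would be desirable to replace $F$-finiteness by excellence in their theory.

We answer the question in the negative, and we determine how badly finite length can fail. The natural measure is the Krull dimension $\Kdim M$, in the sense of Gabriel and Rentschler, of the lattice of $F_R$-submodules of $M$ (see Definition \ref{def Kdim}). An $F_R$-finite module has finite length if and only if $\Kdim M\leq 0$.

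\begin{theorem}\label{main counterexample}
Fix a prime $p$ and an integer $d\geq 1$.
\begin{enumerate}[\rm(1)]
\item If $R$ is a regular ring of characteristic $p$ and dimension $d$, then $\Kdim M\leq d-1$ for every $F_R$-finite $F_R$-module $M$.
\item There exist a regular UFD $R$ of characteristic $p$ and dimension $d$, all of whose local rings are excellent, and a prime element $t\in R$ such that $\Kdim H^1_{(t)}(R)=d-1$. If $d\geq 2$, then $H^1_{(t)}(R)$ has infinite length and has no simple $F_R$-submodule.
\item For every ordinal $\alpha$ there exist such $R$ and $t$, with $R$ possibly of infinite dimension, for which $\Kdim H^1_{(t)}(R)\geq\alpha$.
\end{enumerate}
\end{theorem}

Recall that a Noetherian ring is {\it J-2} if every finitely generated algebra over it has open regular locus. A regular ring is excellent if and only if its local rings are excellent and it is J-2. By Theorem \ref{main counterexample}, the first of these two conditions does not imply finite length. We prove that the second does:

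\begin{theorem}\label{main positive}
Let $R$ be a regular J-2 ring of characteristic $p>0$, possibly of infinite dimension. Then every $F_R$-finite $F_R$-module has finite length and has only finitely many $F_R$-submodules.
\end{theorem}

This covers all excellent regular rings. Since $F$-finite rings are excellent \cite{Ku76}, it contains Theorem \ref{BB length}.

Lyubeznik also asked whether every $F_R$-finite module has a minimal root. He proved this for complete regular local rings \cite[Theorem 3.5]{Ly}, and Blickle proved it for $F$-finite regular rings \cite{Bl04,Bl08}. Here neither half of excellence is enough:

\begin{example}
There is a two-dimensional regular local J-2 ring $R$ with an element $t$ such that $R_t$ has no minimal root. There is also such an example in which $R$ is a two-dimensional regular UFD whose local rings are excellent.
\end{example}

Our rings are inspired by Hochster's construction of Noetherian rings with non-open loci \cite{Ho73}. His tensor products are taken over a field. We take them over an affine line and iterate along a tree, so that the resulting ring is regular while its quotients are singular. The Noetherian induction in the proof of Theorem \ref{main positive} follows the pattern of \cite{Ga} and \cite{BB}. Cartier operators and global minimal roots are not available to us. Instead we show that inclusions between Frobenius roots, computed in the completed local rings, spread out from the generic point of a closed subset. Generic arguments of a related kind were used for $F$-pure loci in \cite{HY} and \cite{LM}.

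Section 2 recalls what we need about $F_R$-modules, Krull dimension and Frobenius roots. Theorem \ref{main counterexample} is proved in Section 3 and Theorem \ref{main positive} in Section 4. The examples without minimal roots are in Section 5.

\section{Preliminaries}
Regular rings are assumed to be Noetherian. Unless we are constructing it, $R$ is a regular ring of characteristic $p>0$, and $q=p^e$. For a prime $Q$ and an $R$-module $N$, we write $\kappa(Q)$ for the residue field, $\widehat R_Q$ for the completion of $R_Q$, and $\widehat N_Q=N\otimes_R\widehat R_Q$. A module is {\it $Q$-torsion} if each of its elements is killed by a power of $Q$.

The Frobenius functor is $F^e(N)=N\otimes_RR^{1/q}$, regarded as an $R$-module through the isomorphism $R^{1/q}\cong R$. It is exact and faithful by Kunz's theorem \cite{Ku69}. It therefore preserves supports and finite intersections of submodules, and for $U\subseteq N$ and an ideal $J$ we have
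\[F^e(U:_NJ)=(F^e(U):_{F^e(N)}J^{[q]}).\]
It also commutes with localization and completion. For a $Q$-torsion $R_Q$-module it makes no difference whether $F^e$ is computed over $R$, $R_Q$ or $\widehat R_Q$.

\begin{definition}[{\it cf.} Sections 1--3 of \cite{Ly}]
An {\it $F_R$-module} is an $R$-module $M$ together with an isomorphism $M\cong F(M)$. A morphism is an $R$-linear map compatible with these isomorphisms. We identify $F(M)$ with $M$, so that $F^e(N)$ is a submodule of $M$ whenever $N$ is. A {\it root} of $M$ is a finitely generated $R$-submodule $N$ with $N\subseteq F(N)$ and $\bigcup_eF^e(N)=M$. We call $M$ {\it $F_R$-finite} if it has a root. A root is {\it minimal} if it is contained in every root.
\end{definition}

For $m\in M$, write $m^p$ for the element $m\otimes1$ of $F(M)=M$. An $R$-linear map between $F_R$-modules is a morphism exactly when it commutes with $m\mapsto m^p$. Every $F_{R_Q}$-module is an $F_R$-module.

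We use the following facts from \cite[Section 2]{Ly} without further comment. The $F_R$-finite modules satisfy the ascending chain condition on $F_R$-submodules. They are closed under $F_R$-submodules, quotients and extensions, and they include $R_t$ and $H^i_I(R)$ with their natural Frobenius actions. If $N$ is a root of $M$, then $N_Q$ and $\widehat N_Q$ are roots of $M_Q$ and $\widehat M_Q$ over $R_Q$ and $\widehat R_Q$, and $\Supp M=\Supp N$ is closed. Besides the local case of Theorem \ref{Lyubeznik length}, we need two further results.

\begin{theorem}[{\it cf.} Theorem 3.5 in \cite{Ly}]\label{minimal root}
Over a complete regular local ring $R$, every $F_R$-finite $F_R$-module has a minimal root.
\end{theorem}

\begin{theorem}[{\it cf.} Theorem 5.1 in \cite{Ho07}]\label{finite Hom}
Over any regular ring $R$ of characteristic $p$, there are only finitely many morphisms between two given $F_R$-finite $F_R$-modules.
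\end{theorem}

For a prime $P$ of height $h$ we put $E(P)=H^h_P(R)_P$, with its natural $F_R$-module structure. As an $R$-module this is the injective hull of $R/P$. Applying $F^e$ to its socle over $R_P$ gives the annihilator of $P^{[q]}$. Hence every nonzero $F_R$-submodule $N\subseteq E(P)$ satisfies $N_P=E(P)$.

\begin{definition}[{\it cf.} Section 6.1 in \cite{MR}]\label{def Kdim}
Set $\Kdim 0=-1$. For an ordinal $\alpha$ and an $F_R$-module $M$, we say that $\Kdim M\leq\alpha$ if, for every chain $M\supseteq M_0\supseteq M_1\supseteq\cdots$ of $F_R$-submodules, $\Kdim(M_i/M_{i+1})<\alpha$ for all but finitely many $i$. For $M\neq0$, the {\it Krull dimension} $\Kdim M$ is the least such $\alpha$.
\end{definition}

The ascending chain condition guarantees that $\Kdim M$ exists when $M$ is $F_R$-finite \cite[Section 6.1]{MR}.

Finally we recall Frobenius roots. They were introduced in \cite{ABL} and were used over complete local rings with arbitrary residue field in \cite{KLZ}. We include the short proof of their existence.

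\begin{lemma}\label{roots exist}
Let $(A,\m)$ be a complete regular local ring, $N$ a finitely generated $A$-module, and $V\subseteq F^e(N)$ a submodule. Then there is a smallest submodule $I_e(V)\subseteq N$ such that $V\subseteq F^e(I_e(V))$.
\end{lemma}
\begin{proof}
The submodules $W$ with $V\subseteq F^e(W)$ are closed under finite intersections. Let $W_0$ be the intersection of all of them. By Chevalley's lemma ({\it cf.} \cite[Lemma 3.3]{Ly}), for each $n$ one of them lies in $W_0+\m^nN$. Thus $V\subseteq F^e(W_0)+\m^nF^e(N)$ for all $n$, and so $V\subseteq F^e(W_0)$.
\end{proof}

For a finitely generated $R$-module $N$, a submodule $V\subseteq F^e(N)$ and a prime $Q$, we write
\[I_e(V;Q)=I_e(\widehat V_Q)\subseteq\widehat N_Q.\]
It follows from the definition that $I_e(V_1+V_2;Q)=I_e(V_1;Q)+I_e(V_2;Q)$. Likewise, if $N\to N'$ is surjective and $V'\subseteq F^e(N')$ is the image of $V$, then $I_e(V';Q)$ is the image of $I_e(V;Q)$.

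\section{The Krull dimension of $F$-finite $F$-modules}
In this section we prove Theorem \ref{main counterexample}. We begin with the upper bound.

\begin{proposition}\label{upper bound}
Let $R$ be a regular ring of finite dimension $d\geq1$ and let $M$ be $F_R$-finite. Then $\Kdim M\leq\dim\Supp M$ and $\Kdim M\leq d-1$.
\end{proposition}
\begin{proof}
Let $M_0\supseteq M_1\supseteq\cdots$ be $F_R$-submodules of $M$, and put $T_i=M_i/M_{i+1}$. By Theorem \ref{Lyubeznik length}, for each fixed prime $Q$ we have $(T_i)_Q=0$ for $i\gg0$. Applying this to the minimal primes of $\Supp M$, we get $\dim\Supp T_i<\dim\Supp M$ for $i\gg0$ when $M\neq0$. The first inequality follows by induction.

Let $N$ be a root of $M$. At a minimal prime of $R$, the modules $N\subseteq F(N)$ become vector spaces of the same dimension. So there is a nonzerodivisor $g$ with $N_g=F(N)_g$, and then $M_g=N_g$ is finitely generated over $R_g$. For $i\gg0$, the module $T_i$ vanishes at the minimal primes of $R$ and at those of $gR$. Suppose that $Q$ is a minimal prime of $\Supp T_i$ with $g\notin Q$. Then $(T_i)_Q$ is nonzero of finite length over $R_Q$ and is isomorphic to $F((T_i)_Q)$. Since $F$ multiplies lengths by $p^{\hgt Q}$, we get $\hgt Q=0$, a contradiction.

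Thus every prime in $\Supp T_i$ contains $g$ and is not minimal over $gR$, so it has height at least $2$. By the first inequality, $\Kdim T_i\leq d-2$ for $i\gg0$. Hence $\Kdim M\leq d-1$.
\end{proof}

For the lower bound we build a regular ring containing a hypersurface with infinitely many nodes. Each component of its singular locus will again have infinitely many nodes, and so on.

\begin{construction}\label{construction}
Let $k=\mathbb{F}_p$, and let $f\in k[X,Y]$ be one of the polynomials
\[Y^2+XY-X^3,\qquad Y^3+X^2Y-X^4.\]
(The second is needed only in Section 5.) Note that $f$ is monic in $Y$, $f(0,0)=0$ and $\partial f/\partial Y\neq0$. Moreover, $f-c$ is irreducible in $K[X,Y]$ for every field $K\supseteq k$ and every $c\in K$. Indeed, for suitable positive weights its leading form is $Y^2-X^3$ or $Y^3-X^4$, and these are irreducible.

Let $\cT$ be a tree with root $o$ and with no infinite path starting at $o$. Write $v^-$ for the parent of a vertex $v\neq o$, and $|v|$ for the distance from $o$ to $v$. Define
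\[S=k[\,y_o,\ x_v,y_v\ (v\neq o)\,]\big/\big(y_{v^-}-f(x_v,y_v)\ :\ v\neq o\big).\]
The letter $\Sigma$ will denote a finite subtree containing $o$. The ring $S_\Sigma$ is defined in the same way from $\Sigma$, so that $S=\varinjlim S_\Sigma$.

Suppose $\Sigma'=\Sigma\cup\{v\}$. Then $S_\Sigma\to S_{\Sigma'}$ is a base change of the inclusion $k[f]\subseteq k[X,Y]$. So it is faithfully flat and its fibers are domains. A flat algebra over a domain embeds in its generic fiber, and therefore primes of $S_\Sigma$ extend to primes of $S_{\Sigma'}$. It follows that all the maps $S_\Sigma\to S_{\Sigma'}\to S$, for $\Sigma\subseteq\Sigma'$, are faithfully flat and extend primes to primes. In particular all these rings are domains.

Let $\Sigma(w)$ be the path $o,w_1,\dots,w_n=w$ from the root to a vertex $w$. Then $S_{\Sigma(w)}$ is the polynomial ring in the $|w|+1$ variables
\begin{equation}\label{parameters}
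x_{w_1},\dots,x_{w_n},y_w.
\end{equation}
Let $\m_w\subseteq S_{\Sigma(w)}$ be the ideal they generate. We define $R$ to be the localization of $S$ at the complement of $\bigcup_w\m_wS$, and we set $P_w=\m_wR$ and $t=y_o$. Each $P_w$ is prime, $P_o=tR$, and $P_{v^-}\subseteq P_v$.
\end{construction}

The proof that $R$ is Noetherian is a familiar argument for flat direct limits, {\it cf.} \cite{Og}.

\begin{lemma}\label{ring}
With the notation of Construction \ref{construction}, the following hold.
\begin{enumerate}[\rm(1)]
\item If $g\in R\setminus P_w$, then $g\in P_v$ for only finitely many children $v$ of $w$. If $v\neq v'$ are children of $w$, then $P_v\not\subseteq P_{v'}$.
\item $R$ is a Noetherian regular UFD, and each of its primes lies in some $P_w$. The elements \eqref{parameters} form a regular system of parameters of $R_{P_w}$. In particular $\dim R=\sup_w(|w|+1)$.
\item Every local ring of $R$ is excellent.
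\end{enumerate}
\end{lemma}
\begin{proof}
Given $\Sigma$ and $w$, let $u=r_\Sigma(w)$ be the last vertex of $\Sigma(w)$ that lies in $\Sigma$, and put $\Sigma'=\Sigma\cup\Sigma(w)$. The defining equations give $S_{\Sigma'}/\m_wS_{\Sigma'}=S_\Sigma/\m_uS_\Sigma$. By faithful flatness,
\begin{equation}\label{contraction}
\m_wS\cap S_\Sigma=\m_{r_\Sigma(w)}S_\Sigma.
\end{equation}

(1) We may assume that $g\in S_\Sigma$ and $w\in\Sigma$. If $v\notin\Sigma$ is a child of $w$, then $r_\Sigma(v)=w$, so $g\notin P_v$ by \eqref{contraction}. If $P_v\subseteq P_{v'}$, then \eqref{contraction} for $\Sigma=\Sigma(v)$ gives $\m_v\subseteq\m_wS_{\Sigma(v)}$. This is impossible, because $\m_v$ has height $|w|+2$ while the prime on the right has $|w|+1$ generators.

(2) Let $\fq$ be a prime of $S$ contained in $\bigcup_w\m_wS$, and put $\fq_\Sigma=\fq\cap S_\Sigma$. By \eqref{contraction} and prime avoidance, the finite set
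\[X_\Sigma=\{u\in\Sigma:\fq_\Sigma\subseteq\m_uS_\Sigma\}\]
is nonempty. These sets form an inverse system under the maps $r_\Sigma$, so there is a compatible family $(u_\Sigma)$. If $\Sigma\subseteq\Sigma'$, then $u_\Sigma$ lies on the path from $o$ to $u_{\Sigma'}$. As $\cT$ has no infinite path, there is a vertex $w$ with $u_\Sigma=w$ for all large $\Sigma$. Hence $\fq\subseteq\m_wS$.

In particular $\hgt\fq_\Sigma\leq|w|+1$ for all $\Sigma\supseteq\Sigma(w)$. Choose such a $\Sigma$ for which $\hgt\fq_\Sigma$ is largest. For $\Sigma'\supseteq\Sigma$, the prime $\fq_\Sigma S_{\Sigma'}$ is contained in $\fq_{\Sigma'}$, and by going down its height is at least $\hgt\fq_\Sigma$. So the two primes are equal. Thus $\fq=\fq_\Sigma S$ is finitely generated, and $R$ is Noetherian by Cohen's theorem.

The maximal ideal of $R_{P_w}$ is generated by the $|w|+1$ elements \eqref{parameters}, and $\dim R_{P_w}\geq|w|+1$ by flatness over $S_{\Sigma(w)}$. So $R_{P_w}$ is regular, and hence so is $R$.

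For the same reason, the semilocalization $R_\Sigma$ of $S_\Sigma$ at the primes $\m_uS_\Sigma$, $u\in\Sigma$, is regular. A regular semilocal domain is a UFD, and $R_\Sigma\subseteq R$ by \eqref{contraction}. If $\fq R$ has height one, then with $\Sigma$ as above $\fq_\Sigma R_\Sigma$ has height one. It is therefore principal, and so is $\fq R$. Hence $R$ is a UFD.

(3) It is enough to treat $R_{P_w}$. Let $A'=S_{\Sigma(w)}[x_v:v\notin\Sigma(w)]$, and let $A$ be its localization at $\m_wA'$. Then $A$ is essentially of finite type over the field $k(x_v:v\notin\Sigma(w))$, so it is excellent.

The ring $S$ is obtained from $A'$ by successively adjoining the roots $y_v$ of the monic polynomials $f(x_v,Y)-y_{v^-}$. It is free over $A'$ on the monomials in these $y_v$ with all exponents less than $\deg_Yf$. Consequently $\m_wS\cap A'=\m_wA'$, and $(\partial f/\partial Y)(x_v,y_v)\notin\m_wS$ for $v\notin\Sigma(w)$. So $R_{P_w}$ is a direct limit of local essentially \'etale $A$-algebras, and it has the same strict henselization as $A$. This strict henselization is excellent by \cite{Gr}. The G-ring property descends along faithfully flat regular maps \cite[Theorem 32.2]{Mat}, so $R_{P_w}$ is a G-ring. A regular local G-ring is excellent.
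\end{proof}

Next we show that each node produces a quotient of local cohomology. The map below is the Mayer--Vietoris map for the two formal branches of the node.

\begin{lemma}\label{node}
Take $f=Y^2+XY-X^3$ in Construction \ref{construction}. Let $v$ be a child of $w$, and put $P=P_w$, $Q=P_v$ and $h=|w|+1$. Then the natural map $H^h_P(R_Q)\to E(P)$ is injective, and there is a nonzero morphism of $F_{R_Q}$-modules $H^h_P(R_Q)\to E(Q)$.
\end{lemma}
\begin{proof}
By Lemma \ref{ring}, $R_Q$ has a regular system of parameters $z_1,\dots,z_{h-1},x,y$ such that $PR_Q=(z_1,\dots,z_{h-1},f)$, where $f=f(x,y)$. So $H^h_P(R_Q)$ is the increasing union of the modules $R_Q/(z_1^n,\dots,z_{h-1}^n,f^n)$. Each of these has $PR_Q$ as its only associated prime, which proves the first assertion.

Let $B=\widehat R_Q$. By Hensel's lemma there is $a\in xB$ with $a^2+a=x$. Then
\[f=uu',\qquad\text{where } u=y-xa,\quad u'=y+x+xa.\]
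Since $u'-u=x(1+2a)$, the elements $z_1,\dots,z_{h-1},u,u'$ form a regular system of parameters of $B$. Put $z=z_1\cdots z_{h-1}$. The identity of $B_{zf}$ induces a map
\[H^h_P(B)=\frac{B_{zf}}{\sum_iB_{zf/z_i}+B_z}\longrightarrow\frac{B_{zf}}{\sum_iB_{zf/z_i}+B_{zu}+B_{zu'}}=H^{h+1}_Q(B)=E(Q),\]
which commutes with $p$-th powers. Its composite with $H^h_P(R_Q)\to H^h_P(B)$ sends the class of $1/(zf)$ to the class of $1/(zuu')$. The latter generates the socle of $E(Q)$.
\end{proof}

For an ordinal $\alpha$, let $\cT_\alpha$ be the tree whose vertices are the finite sequences
\[w=((\alpha_1,n_1),\dots,(\alpha_r,n_r)),\qquad\alpha>\alpha_1>\dots>\alpha_r,\quad n_i\in\mathbb{N},\]
where the $\alpha_i$ are ordinals. The root is the empty sequence, and the parent of a vertex is obtained by deleting its last term. Put $\rho(w)=\alpha_r$ and $\rho(o)=\alpha$. This tree has no infinite path, and each vertex $w$ has infinitely many children $v$ with $\rho(v)=\beta$ for every $\beta<\rho(w)$.

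\begin{theorem}\label{lower bound}
Let $R$ be the ring of Construction \ref{construction} for $\cT=\cT_\alpha$ and $f=Y^2+XY-X^3$. For every vertex $w$ and every nonzero $F_R$-finite $F_R$-submodule $M\subseteq E(P_w)$, we have $\Kdim M\geq\rho(w)$.
\end{theorem}
\begin{proof}
We use induction on $\rho(w)$. Since $M\neq0$, it suffices to show that $\Kdim M>\beta$ for every ordinal $\beta<\rho(w)$.

Put $P=P_w$ and $h=|w|+1$, and let $H$ be the image of $H^h_P(R)$ in $E(P)$. We have $M_P=H_P=E(P)$. The $F_R$-finite modules $(M+H)/M$ and $(M+H)/H$ have closed supports which do not contain $P$. So $M_g=H_g$ for some $g\notin P$.

By Lemma \ref{ring}(1), we can choose distinct children $v_1,v_2,\dots$ of $w$ such that $\rho(v_i)=\beta$ and $g\notin Q_i:=P_{v_i}$. By Lemma \ref{node} we have $M_{Q_i}=H_{Q_i}\cong H^h_P(R_{Q_i})$, and we obtain nonzero morphisms of $F_R$-modules
\[\varphi_i\colon M\to M_{Q_i}\to E(Q_i).\]
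Set $M_0=M$ and $M_j=\bigcap_{i\leq j}\ker\varphi_i$. For $i\neq j$ we have $Q_i\not\subseteq Q_j$, so $E(Q_i)_{Q_j}=0$. Therefore $(M_{j-1})_{Q_j}=M_{Q_j}$, and $\varphi_j$ does not vanish on $M_{j-1}$. It follows that $M_{j-1}/M_j$ is isomorphic to a nonzero $F_R$-finite submodule of $E(Q_j)$. By induction, $\Kdim(M_{j-1}/M_j)\geq\beta$ for every $j$. Hence $\Kdim M>\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main counterexample}]
Part (1) is Proposition \ref{upper bound}. Let $R$ be as in Theorem \ref{lower bound}. By Lemma \ref{ring}, it is a regular UFD whose local rings are excellent. Since $t$ is prime, $H^1_{(t)}(R)=R_t/R$ embeds in $E(P_o)$. So every nonzero $F_R$-submodule of $H^1_{(t)}(R)$ has Krull dimension at least $\alpha$, and none of them is simple if $\alpha\geq1$. This proves (3). If $\alpha=d-1$, then the largest value of $|w|$ is $d-1$, so $\dim R=d$. Together with (1) this proves (2).
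\end{proof}

\begin{remark}
For $d=2$ the ring is easy to write down. It is the localization of
\[\mathbb{F}_p[t,x_1,y_1,x_2,y_2,\dots]\big/\big(t-y_n^2-x_ny_n+x_n^3\ :\ n\geq1\big)\]
at the complement of $\bigcup_n(x_n,y_n)$. Since $F_R$-submodules are stable under differential operators \cite[Section 5]{Ly}, the modules $R_t$ and $H^1_{(t)}(R)$ also have infinite length over the ring of differential operators of $R$.
\end{remark}

\section{Finite length over J-2 rings}
In this section we prove Theorem \ref{main positive}. For an $F_R$-finite module $M$, let $\cA(M)$ be the set of primes $Q$ such that the $F_{R_Q}$-module $M_Q$ has a nonzero $Q$-torsion quotient. In the examples of infinite length above, this set is infinite. The first lemma says that this is the only obstruction.

\begin{lemma}\label{criterion}
Let $M$ be $F_R$-finite, and suppose that $\cA(M')$ is finite for every $F_R$-submodule $M'\subseteq M$. Then $M$ has finite length and has only finitely many $F_R$-submodules.
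\end{lemma}
\begin{proof}
Let $M_0\supseteq M_1\supseteq\cdots$ be $F_R$-submodules, and put $Y_i=\bigcup_{j>i}\Supp(M_i/M_j)$. The minimal primes of each $\Supp(M_i/M_j)$ belong to the finite set $\cA(M_i)$. Hence $Y_i$ is closed. The $Y_i$ form a descending chain, and $\bigcap_iY_i=\emptyset$ by the local case of Theorem \ref{Lyubeznik length}. As $\Spec R$ is Noetherian, $Y_i=\emptyset$ for some $i$. So the chain $(M_i)$ stabilizes, and $M$ has finite length.

The rest is Hochster's argument from \cite{Ho07}. A simple submodule of $M$ is the image of a morphism from one of the composition factors of $M$. By Theorem \ref{finite Hom} there are only finitely many of them. Every nonzero submodule contains a simple one, so we conclude by induction on the length.
\end{proof}

For the rest of this section, $R$ is a regular J-2 ring. We fix a prime $P$ and put $Z=R/P$ and $K=\kappa(P)$. We say that a statement holds for {\it general} $Q\in V(P)$ if there is $g\notin P$ such that it holds for all primes $Q\supseteq P$ with $g\notin Q$. Note that this includes $Q=P$.

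In proving such a statement we may replace $R$ by $R_g$ for any $g\notin P$; we call this {\it shrinking} $R$. Since $R$ is J-2, after shrinking we may and do assume that $Z$ is regular and that $P=(x_1,\dots,x_c)$ with $c=\hgt P$. The $x_i$ are then part of a regular system of parameters at every $Q\supseteq P$.

\begin{lemma}\label{independence}
If $b_1,\dots,b_r\in R^{1/q}$ are linearly independent in $K\otimes_RR^{1/q}$, then they are linearly independent in $\kappa(Q)\otimes_RR^{1/q}$ for general $Q\in V(P)$.
\end{lemma}
\begin{proof}
Let $L$ be a flat $Z$-module. Call a finite family in $L$ {\it good} if it is linearly independent in $\kappa(Q)\otimes_ZL$ for general $Q$. Call $L$ {\it good} if every $K$-linearly independent finite family in $L$ is good. If a $K$-linearly independent family lies in the $K$-span of a good family, then it is good: clear denominators in the matrix of coefficients and invert a nonzero maximal minor.

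Suppose $0\to L'\to L\to L''\to0$ is exact, with $L'$ and $L''$ good. Any finite subset of $L$ lies in the $K$-span of a family $b'\cup b''$, where $b'$ is independent in $L'$ and $b''$ has independent image in $L''$. The sequence stays exact after tensoring with $\kappa(Q)$, because $L''$ is flat. So $b'\cup b''$ is good, and hence $L$ is good.

We have to show that $R^{1/q}/PR^{1/q}$ is good. The module $R/P^{[q]}$ has a finite filtration, by ideals generated by monomials in the $x_i$, whose factors are isomorphic to $Z$. Taking $q$-th roots, we see that $R^{1/q}/PR^{1/q}$ has a finite filtration with factors $Z^{1/q}$. These are flat over the regular ring $Z$. So it suffices to show that $Z^{1/q}$ is good.

A finite subset of $Z^{1/q}$ generates a subring $Z_1$ which is module-finite over $Z$. By the J-2 property, after shrinking $R$ we may assume that $Z_1$ is regular, and also that it is free over $Z$. The inclusion $Z_1\subseteq Z^{1/q}$ is a map of regular rings which induces a homeomorphism on spectra. By \cite[Theorem 23.1]{Mat} it is flat, hence faithfully flat. Therefore $\kappa(Q)\otimes_ZZ_1\to\kappa(Q)\otimes_ZZ^{1/q}$ is injective for every $Q$. So a $Z$-basis of $Z_1$ is a good family in $Z^{1/q}$, and its span contains the given subset.
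\end{proof}

\begin{lemma}\label{finite level}
Let $N$ be a finitely generated $R$-module killed by a power $P^n$, and let $V\subseteq F^e(N)$ be a submodule. Then there is a submodule $U\subseteq N$ such that $I_e(V;Q)=\widehat U_Q$ for general $Q\in V(P)$.
\end{lemma}
\begin{proof}
The module $(R_P/P^nR_P)\otimes_RR^{1/q}$ is flat over an Artinian local ring. So it is free, on any family in $R^{1/q}$ that gives a basis of $K\otimes_RR^{1/q}$. Let $v_1,\dots,v_m$ generate $V$. After shrinking $R$ we can write
\[v_i=\sum_{j=1}^ru_{ij}\otimes b_j\in N\otimes_RR^{1/q},\]
where $u_{ij}\in N$ and $b_1,\dots,b_r$ belong to such a family. By Lemma \ref{independence} we may assume that the $b_j$ are linearly independent in $\kappa(Q)\otimes_RR^{1/q}$ for all $Q\supseteq P$. Since $R^{1/q}$ is flat, induction on the length shows that
\begin{equation}\label{injective}
L^r\to L\otimes_RR^{1/q},\qquad(l_j)\mapsto\sum_jl_j\otimes b_j,
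\end{equation}
is injective for every $R_Q$-module $L$ of finite length.

Let $U$ be generated by the $u_{ij}$. Then $V\subseteq F^e(U)$, so $I_e(V;Q)\subseteq\widehat U_Q$. For the converse, take $L=\widehat N_Q/(I_e(V;Q)+Q^s\widehat N_Q)$. Each $v_i$ maps to zero in $F^e(L)$, so each $u_{ij}$ maps to zero in $L$ by \eqref{injective}. As this holds for all $s$, Krull's intersection theorem gives $\widehat U_Q\subseteq I_e(V;Q)$.
\end{proof}

If $N$ is not killed by a power of $P$, then $I_e(V;Q)$ need not be extended from $R$; this happens in Example \ref{local example}. Nevertheless, inclusions between Frobenius roots still spread out. This is the key step of the proof.

\begin{proposition}\label{spreading}
Let $N$ be a finitely generated $R$-module and let $V_1,V_2\subseteq F^e(N)$ be submodules. If $I_e(V_2;P)\subseteq I_e(V_1;P)$, then $I_e(V_2;Q)\subseteq I_e(V_1;Q)$ for general $Q\in V(P)$.
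\end{proposition}
\begin{proof}
We write $\gr$ for the associated graded module with respect to the powers of $P$. For a submodule $U$ of a module $X$, let $\ini(U)=\ker(\gr X\to\gr(X/U))$ be its module of initial forms. Both constructions commute with flat base change. Put $G=\gr N$. For $Q\supseteq P$ we have $\gr\widehat N_Q=G\otimes_Z\widehat Z_Q$. Here $\widehat Z_Q$ is flat over $Z$, and $\widehat Z_P=K$.

Fix a submodule $V\subseteq F^e(N)$, and put $W=I_e(V;P)$. Let $G'\subseteq G$ be the preimage of $\ini(W)\subseteq G\otimes_ZK$. We claim that
\begin{equation}\label{initial}
\ini(I_e(V;Q))=G'\otimes_Z\widehat Z_Q\qquad\text{for general }Q\in V(P).
\end{equation}

For $n\geq1$, let $W_n$ be the kernel of $N\to\widehat N_P/(W+P^n\widehat N_P)$. The module $V$ maps to zero in $F^e$ of the target, so $V\subseteq F^e(W_n)$ by exactness of $F^e$. Hence $I_e(V;Q)\subseteq W_n\otimes_R\widehat R_Q$ for every $Q\supseteq P$. In degrees less than $n$ we have $\ini(W_n)\subseteq G'$. Since $n$ is arbitrary, the left side of \eqref{initial} is contained in the right side for every $Q\supseteq P$.

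Now choose $n$ so that the $\gr R$-module $G'$ is generated in degrees less than $n$. Apply Lemma \ref{finite level} to $N/P^nN$ and the image of $V$. We get a submodule $U\subseteq N$ such that
\[I_e(V;Q)+P^n\widehat N_Q=\widehat U_Q\]
for general $Q$. Thus $\ini(I_e(V;Q))_i=\ini(U)_i\otimes_Z\widehat Z_Q$ for $i<n$. The case $Q=P$ shows that the finitely generated $Z$-submodules $\ini(U)_i$ and $G'_i$ of $G_i$ agree after tensoring with $K$. After shrinking $R$, they are equal for all $i<n$. So $\ini(I_e(V;Q))$ contains a set of generators of $G'\otimes_Z\widehat Z_Q$. This proves \eqref{initial}.

By hypothesis, $V=V_1$ and $V=V_1+V_2$ give the same $W$, and hence the same $G'$. For general $Q$, the submodules $I_e(V_1;Q)\subseteq I_e(V_1+V_2;Q)$ therefore have the same initial forms. It follows that the second is contained in $I_e(V_1;Q)+P^n\widehat N_Q$ for every $n$. By Krull's intersection theorem they are equal.
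\end{proof}

We now study $\cA(M)$ along $V(P)$ in two opposite cases.

\begin{lemma}\label{no torsion quotient}
Let $M$ be $F_R$-finite. If $P\notin\cA(M)$, then $Q\notin\cA(M)$ for general $Q\in V(P)$.
\end{lemma}
\begin{proof}
The idea is to express the hypothesis as a single inclusion of Frobenius roots. Let $N$ be a root of $M$, and let $L$ be the minimal root of $\widehat M_P$ (Theorem \ref{minimal root}). Fix $e$ with $L\subseteq\widehat N_P\subseteq F^e(L)$. For every $\widehat R_P$-submodule $U\subseteq\widehat M_P$ and every $i$,
\begin{equation}\label{minimality}
L\subseteq F^i(U)\quad\Longrightarrow\quad L\subseteq U.
\end{equation}
Indeed, for $i=1$ we have $L\cap U\subseteq L\subseteq F(L\cap U)$, so $L\cap U$ is a root. The general case follows by induction.

For $s\geq1$ regard $PL$ as a submodule of $F^s(L)$, and put $L_s=I_s(PL)\subseteq L$. Since $F^s$ preserves finite intersections, $L_s$ is contained in every submodule $U\subseteq\widehat M_P$ with $PL\subseteq F^s(U)$. From $P^{[p]}L\subseteq F^{s+1}(L_{s+1})$ we get $L\subseteq F(F^s(L_{s+1}):P)$, where the colon is taken in $\widehat M_P$. By \eqref{minimality}, $PL\subseteq F^s(L_{s+1})$. Thus $L_s\subseteq L_{s+1}$, and we can fix $s$ with $L_s=L_{s+1}$.

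Then $PL\subseteq F^s(F(L_s))$, so $L_s\subseteq F(L_s)$. Hence $M'=\bigcup_iF^i(L_s)$ is an $F$-submodule of $\widehat M_P$ containing $PL$. The quotient $\widehat M_P/M'$ is $P$-torsion, because the image of $F^i(L)$ in it is killed by $P^{[p^i]}$. It is therefore also a quotient of $M_P$, and it vanishes by hypothesis. This means that $L_s$ is a root, so $L_s=L$.

For a prime $Q\supseteq P$, consider the following condition on all submodules $W\subseteq\widehat N_Q$:
\begin{equation}\label{condition}
P^{[q]}\widehat N_Q\subseteq F^{e+s}(W)\quad\Longrightarrow\quad\widehat N_Q\subseteq F^e(W).
\end{equation}
It holds for $Q=P$. In fact the left side gives $L\subseteq F^e(F^s(W):P)$, so $PL\subseteq F^s(W)$ by \eqref{minimality}. Then $L=L_s\subseteq W$, and $\widehat N_P\subseteq F^e(L)\subseteq F^e(W)$.

By faithful flatness of Frobenius, the right side of \eqref{condition} is equivalent to $F^s(\widehat N_Q)\subseteq F^{e+s}(W)$. So \eqref{condition} says exactly that
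\[I_{e+s}(F^s(N);Q)\subseteq I_{e+s}(P^{[q]}N;Q),\]
where $F^s(N)$ and $P^{[q]}N$ are regarded as submodules of $F^{e+s}(N)$. By Proposition \ref{spreading}, \eqref{condition} holds for general $Q\in V(P)$.

Take such a $Q$, and suppose that $\varphi\colon M_Q\to T$ is a surjection onto a nonzero $Q$-torsion $F_{R_Q}$-module. Then $\varphi(N_Q)$ is nonzero and is killed by a power of $P$. Let $n\geq1$ be least such that $(P^n)^{[q]}\varphi(N_Q)=0$. Put $J=P^{n-1}$ and $W=\{m\in N_Q:J\varphi(m)=0\}$. By exactness of Frobenius,
\[F^i(W)=\{m\in F^i(N_Q):J^{[p^i]}\varphi(m)=0\}\quad\text{for all }i.\]
Since $J^{[p^{e+s}]}P^{[q]}\subseteq(P^n)^{[q]}$, we have $P^{[q]}N_Q\subseteq F^{e+s}(W)$. Applying \eqref{condition} to the completion of $W$ gives $N_Q\subseteq F^e(W)$. This says that $(P^{n-1})^{[q]}\varphi(N_Q)=0$, contrary to the choice of $n$.
\end{proof}

\begin{lemma}\label{torsion case}
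Let $M$ be $F_R$-finite and $P$-torsion. Then for general $Q\in V(P)$, either $Q=P$ or $Q\notin\cA(M)$.
\end{lemma}
\begin{proof}
Let $N_0$ be a root of $M$, let $N=(0:_{N_0}P)$, and put $r=\dim_KN_P$ and $x=x_1\cdots x_c$. The annihilator of $P^{[q]}$ in $F^e(N_0)_P$ is $F^e(N)_P\cong(R_P/P^{[q]}R_P)^r$. So the socle of $F^e(N_0)_P$ is $x^{q-1}F^e(N)_P$. This socle has dimension $r$ and contains $N_P$, so it equals $N_P$.

It follows that $N_P$ is the socle of $M_P$. Then $F^e(N)_P=(0:_{M_P}P^{[q]})$, which contains $(N_0)_P$ for large $e$. After shrinking $R$, we therefore have $N=x^{p-1}F(N)$, and $N_0\subseteq F^e(N)$ for some $e$. So $N$ is a root of $M$, and by iteration $N=x^{q-1}F^e(N)$ for all $e$.

Let $Q\supseteq P$, and let $T$ be a nonzero $Q$-torsion quotient of $M_Q$. The image $L$ of $N_Q$ in $T$ is nonzero of finite length, and $L=x^{q-1}F^e(L)$. A surjection $L\to\kappa(Q)$ induces a surjection $F^e(L)\to R_Q/Q^{[q]}R_Q$. Since the $x_i$ are part of a regular system of parameters of $R_Q$, we obtain
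\[\ell(L)\ \geq\ \ell\big(x^{q-1}(R_Q/Q^{[q]}R_Q)\big)=q^{\dim Z_Q}\]
for all $q$. Hence $\dim Z_Q=0$, that is, $Q=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main positive}]
By Lemma \ref{criterion}, it suffices to show that $\cA(M)$ is finite for every $F_R$-finite module $M$. Suppose it is not. Choose a minimal closed subset of $\Spec R$ whose intersection with $\cA(M)$ is infinite. This subset is irreducible, say equal to $V(P)$.

By Theorem \ref{Lyubeznik length}, there is an $F_{R_P}$-submodule $M''\subseteq M_P$ which is minimal among those with $P$-torsion quotient. Let $M'$ be the kernel of $M\to M_P/M''$. Then $M/M'$ is $P$-torsion. Also $M'_P=M''$, so $P\notin\cA(M')$ by minimality.

A nonzero $Q$-torsion quotient of $M_Q$ either receives a nonzero morphism from $M'_Q$ or is a quotient of $(M/M')_Q$. Therefore
\[\cA(M)\subseteq\cA(M')\cup\cA(M/M').\]
By Lemmas \ref{no torsion quotient} and \ref{torsion case}, there is $g\notin P$ such that $\cA(M)\cap V(P)\subseteq\{P\}\cup V(P+gR)$. So $V(P+gR)$ has infinite intersection with $\cA(M)$. This contradicts the choice of $V(P)$.
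\end{proof}

\section{Non-existence of minimal roots}
We end with two examples showing that Theorem \ref{minimal root} does not extend to all regular rings. In both we use the following observation: if $N$ is a root and $N'\subseteq N\subseteq F(N')$, then $N'$ is also a root.

\begin{example}\label{local example}
We start from the classical non-excellent discrete valuation ring of F.~K.~Schmidt. Let $k=\mathbb{F}_p$, let $a\in xk[[x]]$ be transcendental over $k(x)$, and put $V=k[[x]]\cap k(x,a^p)$. This is a discrete valuation ring with uniformizer $x$, and $a$ is not in its fraction field. Let $R=V[y]_{(x,y)}$. Noetherian local rings of dimension one are J-2 \cite[Tag 07PJ]{St}, so $R$ is a two-dimensional regular local J-2 ring.

The element $t=y^p-a^p$ is the minimal polynomial of $a$ over the fraction field of $V$. So it generates the kernel of the $V$-algebra map $\pi\colon R\to k[[x]]$ with $\pi(y)=a$. We show that $R_t$ has no minimal root.

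Choose $a_n\in k[x]$ with $a\equiv a_n$ modulo $x^n$, and put $J_n=(y-a_n,x^n)R$. Since $a^p-a_n^p\in x^{np}V$, we have
\[t=(y-a_n)^p-(a^p-a_n^p)\in J_n^{[p]}.\]
Hence $t^{-1}\in J_n^{[p]}t^{-p}=F(J_nt^{-1})$. As $Rt^{-1}$ is a root of $R_t$, so is $J_nt^{-1}$ for every $n$. But $\pi(J_n)\subseteq x^nk[[x]]$, so $\bigcap_nJ_n\subseteq tR$. A minimal root would thus be contained in $R$. This is impossible, because $R$ is a proper $F_R$-submodule of $R_t$.
\end{example}

\begin{example}
Let $R$ be the ring of Construction \ref{construction} for $\cT=\cT_1$ and $f=Y^3+X^2Y-X^4$. By Lemma \ref{ring}, it is a two-dimensional regular UFD whose local rings are excellent. We show that every root $N$ of $R_t$ properly contains another root.

Localizing at $tR$, we have $N_{tR}=t^{-s}R_{tR}$ for some $s\geq1$. So $N_g=t^{-s}R_g$ for some $g\notin tR$. By Lemma \ref{ring}(1), there is a child $v$ of $o$ such that the maximal ideal $Q=P_v=(x_v,y_v)$ does not contain $g$. Since $t\in Q^3$, we have
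\[t^{p-1}\in Q^{3p-3}\subseteq Q^{2p-1}\subseteq Q^{[p]}.\]
Therefore $N_Q=t^{-s}R_Q\subseteq Q^{[p]}t^{-sp}R_Q=F(QN)_Q$. At every other maximal ideal, $QN$ and $N$ agree. So $N\subseteq F(QN)$, and $QN$ is a root. By Nakayama's lemma, $QN\neq N$.
\end{example}

\end{document}
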